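\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\renewcommand{\t}[1]{^{\otimes #1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hol}{\textsc{Holant}}
\newcommand{\AH}{\textsc{AHolant}}
\newcommand{\DH}{\textsc{DHolant}}
\newcommand{\FP}{\textsf{FP}}
\newcommand{\sP}{\#\textsf{P}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}

\title{A complete dichotomy for acyclic Boolean Holant problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
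A Holant problem asks for the value of a tensor network built from a fixed set of complex-valued signatures.
The known dichotomies, from \Hol$^c$ to the recent ones for arbitrary finite domains, let the signatures be wired together in any way.
In a circuit, each signature is instead a gate with inputs and outputs, and directed cycles are forbidden.
This setting contains both ordinary Holant problems and the computation of quantum circuit amplitudes.

We prove that, for every finite set of Boolean gates with algebraic complex entries, evaluating circuits is either in \FP{} or \sP-hard already at constant depth.
The gates may have any numbers of inputs and outputs, they need not be unitary or invertible, and no gate is freely available.
Outside three explicit tractable families, forbidding cycles makes no difference to the complexity.
On every finite domain, we further show that evaluation is either \sP-hard at some constant depth or in \FP{} at each constant depth.
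Both classifications are decidable.
\end{abstract}

\section{Introduction}

Holant problems are counting problems in which each vertex of a graph carries a function of the values on its incident edges \cite{clx09}.
The task is to multiply the vertex functions and sum over all edge values.
One seeks dichotomy theorems, which sort the sets of allowed functions, or \emph{signatures}, into tractable and \sP-hard ones.

In \Hol$^c$, the two signatures pinning a Boolean edge to 0 or 1 are always present.
Cai, Lu and Xia classified this problem for real values \cite{clx17}, and Backens did so for complex values \cite{backens17,backens21}.
The pins have since been removed: for real values by Shao and Cai \cite{sc20}, and for complex values by Liu, Meng and Wang \cite{lmw26}, following work on signatures of odd arity \cite{mwxz25}.
In independent recent preprints, Zhou \cite{zhou26} and Liu \cite{liu26} give a decidable dichotomy on every finite domain.

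None of these theorems has a notion of time.
A quantum circuit can be written as a Holant instance, but a hardness proof for the Holant problem may use networks that are not circuits.
In the conclusions of \cite{backens17}, Backens suggested using directed graphs to address this mismatch.
Liu and Meng have recently classified the exact computation of amplitudes of quantum circuits, whose gates are unitary \cite{lm26}.
Circuits of general tensors have been studied too \cite{bh07}, but we know of no classification by gate set.

We consider the problem $\AH(\cF)$ of evaluating closed acyclic networks over a finite set $\cF$ of arbitrary linear maps $(\CC^d)\t{m}\to(\CC^d)\t{n}$.
State preparations and measurement outcomes are available only if they belong to $\cF$.
Every ordinary Holant problem is an instance of this problem at depth two.
The restriction to circuits does matter.
For example, take the Boolean gates
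\begin{equation}\label{eq:example}
 \ket{0},\quad \ket{1},\quad \bra{1},\quad \bra{0}+\bra{1},\quad \textsc{copy},\quad \textsc{nand}.
\end{equation}
A circuit over this set can be evaluated gate by gate.
Yet feeding one output of \textsc{copy} back to its input produces $\ket{0}+\ket{1}$, so networks with cycles can count satisfying assignments.

Our main result, Theorem~\ref{thm:main}, classifies $\AH(\cF)$ for $d=2$.
We identify three explicit families of gate sets, which we call \emph{entanglement-free} and which are tractable.
Every other gate set can simulate feedback at constant depth, and its circuit problem is then equivalent to an ordinary Holant problem on four values.
Theorem~\ref{thm:domain} treats every finite domain.
It gives a decidable criterion separating the gate sets that are \sP-hard at some constant depth from those that are tractable at all constant depths.
For $d\geq 3$, we do not settle unbounded depth in general.

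We use the results of Zhou and Liu as a black box.
The new work lies in determining what acyclic circuits can express.
Its central step shows that, once the inaccessible parts of a gate set are removed, every feedback loop is a linear combination of acyclic gadgets.
The proof uses totally antisymmetric states as reusable catalysts.

Section~\ref{s:problems} defines the problems, and Section~\ref{s:existing} collects the results we import.
The proofs are in Section~\ref{s:dichotomy}, and Section~\ref{s:conclusions} discusses what remains open.

\section{Acyclic Holant problems}
\label{s:problems}

Let $V=\CC^d$, with basis $\ket{0},\ldots,\ket{d-1}$.
A \emph{gate} is a linear map $f:V\t{m}\to V\t{n}$ with algebraic entries and $m+n\geq 1$.
It is \emph{Boolean} if $d=2$.
Throughout, $\cF$ is a finite set of gates.

A \emph{directed grid} over $\cF$ is a finite directed multigraph, whose edges we call \emph{wires}, with a gate $f_v\in\cF$ at each vertex $v$.
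The wires entering and leaving $v$ are matched with the inputs and outputs of $f_v$.
The \emph{Holant} of the grid is
\[
 \sum_{\sigma}\prod_{v} \bra{\sigma|_{\mathrm{out}(v)}} f_v \ket{\sigma|_{\mathrm{in}(v)}},
\]
where $\sigma$ ranges over all assignments of values in $\{0,\ldots,d-1\}$ to the wires.
A \emph{circuit} is a directed grid without directed cycles; it need not be connected.
Its \emph{depth} is the largest number of vertices on a directed path.

The problem of computing the Holant exactly is denoted $\DH(\cF)$ for all directed grids, $\AH(\cF)$ for circuits, and $\AH_D(\cF)$ for circuits of depth at most $D$.
We write $A\leq_T B$ if $A$ can be solved in polynomial time with an oracle for $B$, and hardness refers to these reductions.

The ordinary problem $\Hol(\cH)$ is defined by the same sum on undirected graphs, with a signature from $\cH$ at each vertex.
To view it as a circuit problem, treat each signature as a gate without inputs and add the gate $\sum_i\bra{ii}$.
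Including $\ket{0}$ and $\ket{1}$ gives \Hol$^c$.

\subsection{Transformations, gadgets and environments}

A matrix $g\in\GL(V)$ acts on gates by $f\mapsto g\t{n}f(g^{-1})\t{m}$.
This \emph{holographic transformation} preserves the Holant of every directed grid \cite{valiant08}.
Reversing all wires preserves it too, and replaces $\cF$ by its transpose $\cF^T$.

A \emph{gadget} is a directed grid with dangling input and output wires, where a wire may run straight from an input to an output.
We identify a gadget with the linear map it computes.
A \emph{state} over $\cF$ is an acyclic gadget without inputs, and an \emph{effect} is one without outputs.

Cutting $k$ distinct wires of a circuit gives a gadget $M:V\t{k}\to V\t{k}$, which we call a \emph{$k$-wire environment}.
Inserting an operator $B$ on those wires of the circuit yields the value $\tr(BM)$.
An \emph{environment}, without qualification, is a one-wire environment.

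\begin{lem}\label{lem:cut}
Suppose a directed grid is assembled from environment gadgets and some further vertices.
If it is acyclic once the gadgets are deleted, then it is a circuit.
If no wire joins two of the further vertices, and the environments come from circuits of depth at most $D$, then its depth is at most $2D+1$.
\end{lem}
\begin{proof}
An environment gadget has no directed path from its input to its output, since such a path would give a cycle in the uncut circuit.
So a directed path that enters one of the gadgets cannot leave it, and no cycle meets a gadget.
In the second case, a path visits at most one gadget, then one further vertex, then one more gadget.
\end{proof}

In particular, a product of environments is again an environment.

\subsection{Properties of gate sets}
\label{s:properties}

A state or effect is \emph{entangled} if it is non-zero and not a tensor product of one-wire vectors.
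A Boolean state or effect is a \emph{generalised equality} if its support consists of two complementary strings.

Say that $\cF$ \emph{preserves} a subspace $S\subseteq V$ if $f(S\t{m})\subseteq S\t{n}$ for all its gates, where $S\t{0}=\CC$.
Such subspaces are closed under intersection, and the smallest is the \emph{forward space} of $\cF$.
We call $\cF$ \emph{reachable} if its forward space is $V$.
We call it \emph{reduced} if $V\neq0$, both $\cF$ and $\cF^T$ are reachable, and the orbit of $\cF$ under $\GL(V)$ is closed.
Here and below, $\cF$ is regarded as an indexed tuple of gates whenever a group acts on it.

Now let $d=2$.
A \emph{grading} is a pair $(\alpha_0,\alpha_1)\in\ZZ^2$.
It gives the entry $\bra{y}f\ket{x}$ the \emph{charge} $\sum_j\alpha_{y_j}-\sum_i\alpha_{x_i}$.
A grading is \emph{admissible} if no non-zero entry of a gate in $\cF$ has negative charge.
The \emph{neutral part} $\cF_0$ is then obtained by setting all entries of positive charge to zero.
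Equivalently, it is the limit of $\cF$ under the transformations $\mathrm{diag}(t^{\alpha_0},t^{\alpha_1})$ as $t\to0$.
Hence every directed grid has the same Holant over $\cF$ and over $\cF_0$, and corresponding environments have the same determinant.

We call $\cF$ \emph{entanglement-free} if, after a holographic transformation, it has an admissible grading for which $\cF_0$ or $\cF_0^T$ satisfies one of the following conditions.
\begin{enumerate}[label=(E\arabic*)]
 \item\label{e:line} It preserves a subspace of dimension at most one.
 \item\label{e:det} In some basis of $V$, each gate maps every product of basis vectors to a scalar multiple of such a product.
 \item\label{e:tree} Each gate is a tensor product of gates with at most one output, up to the order of the wires.
\end{enumerate}
All bases, subspaces and factors here are algebraic, and the grading may be $(0,0)$.
The set \eqref{eq:example} satisfies \ref{e:det}.

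\section{Existing results}
\label{s:existing}

\subsection{Preliminary definitions}
\label{s:preliminary}

Directed grids can be encoded as undirected ones in a standard way, even if the wires have finitely many \emph{types} $t$, each with its own copy $V_t$ of $V$.
Give the space $E=\bigoplus_t(V_t\oplus V_t^*)$ the symmetric bilinear form that pairs $V_t$ with $V_t^*$, and choose an algebraic orthonormal basis for it.
A gate with typed inputs and outputs is then a signature on $E$.
An undirected grid over such signatures has value zero unless each edge joins an output to an input of the same type, in which case its value is that of the directed grid.
With one type, this gives a signature set $\hat\cF$ on $2d$ values such that
\begin{equation}\label{eq:hat}
 \DH(\cF)\equiv_T\Hol(\hat\cF).
\end{equation}

Next, let $T$ be an operator on $V\otimes V$, or equivalently a signature of arity four whose arguments are paired into two loops.
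The group $\GL(V)\times\GL(V)$ acts on $T$ by conjugation.
For permutations $\pi,\sigma\in S_m$, put
\[
 Z_{\pi,\sigma}(T)=\tr\big((R_\pi\otimes R_\sigma)\,T\t{m}\big),
\]
where $R_\pi$ permutes the $m$ copies of the first factor and $R_\sigma$ those of the second.
By Schur--Weyl duality, these functions span the invariant polynomials of degree $m$.

The dichotomies in \cite{zhou26,liu26} rest on the following test.
Take a point $y$ of minimum norm in the orbit closure of $T$, and restrict each loop to the subspace on which $y$ is supported.
Consider the Zariski closure of the scalar multiples of gadgets built from $y$, where only opposite ends of the same loop may be joined.
Then $T$ \emph{passes} if $y=0$, or if every non-zero positive semidefinite operator in this closure, on any two bundles of wires $X\otimes Y$, has the form
\[
 \bigoplus_i A_i\otimes\ket{\psi_i}\!\bra{\psi_i}\otimes B_i
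\]
on the supports of its marginals.
Here those supports decompose orthogonally as $\bigoplus_i U_i\otimes V_i$ and $\bigoplus_i\overline{V}_i\otimes W_i$.
The operators $A_i$ on $U_i$ and $B_i$ on $W_i$ are positive definite, and $\psi_i\in V_i\otimes\overline{V}_i$ has full Schmidt rank.
Otherwise, $T$ \emph{fails}.

We need only the fact that the verdict is determined by $y$.
It therefore depends only on the closed orbit in the orbit closure of $T$, and it is unchanged if $T$ is padded with zeros to a larger domain.

\subsection{The dichotomy for undirected grids}

\begin{thm}[Theorems 1.3 and 1.5, Corollaries 1.6 and 1.7, \cite{zhou26}; Theorem 2.1, \cite{liu26}]\label{thm:undirected}
Let $\cH$ be a finite set of algebraic signatures on a finite domain.
\begin{enumerate}[label=(\alph*)]
 \item If every gadget of arity four over $\cH$ passes, then $\Hol(\cH)\in\FP$.
 Otherwise $\Hol(\cH)$ is \sP-hard, and there is a failing gadget that does not factorise across any partition of its four arguments.
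 It is decidable which case holds.
 \item If an algebraic $T$ fails, then computing $Z_{\pi,\sigma}(T)$, given $\pi$ and $\sigma$, is \sP-hard.
 \item For each $d$, the passing tensors are the common zeros of a computable finite list of homogeneous integer polynomials.
\end{enumerate}
\end{thm}

\subsection{Results from invariant theory}

Orbit closures have also been used in the Holant literature, for instance by Cai and Young \cite{cy26}.
We need the following facts.

\begin{thm}[\cite{kempf78,kn79,mfk94}; for (c), Theorem 2.1, \cite{zhou26}]\label{thm:git}
Let a product of general linear groups act on tuples of tensors.
\begin{enumerate}[label=(\alph*)]
 \item The closure of each orbit contains a unique closed orbit.
 It can be reached as a limit along a one-parameter subgroup, which can be taken algebraic if the tuple is.
 Disjoint Zariski-closed invariant sets are separated by an invariant polynomial.
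 \item The points of minimum norm in an orbit closure lie on its closed orbit and are unique up to unitaries.
 They are the points at which the derivative of the squared norm vanishes in every Hermitian direction.
 The stabiliser of a point on a closed orbit is reductive.
 \item If the $\GL(V)$-orbit of $\cF$ is closed and $H$ is its stabiliser, then every $H$-equivariant map $V\t{m}\to V\t{n}$ is a linear combination of gadgets over $\cF$, with directed cycles allowed.
\end{enumerate}
\end{thm}

\section{The dichotomy}
\label{s:dichotomy}

An environment transmits information without any causal path from its input to its output.
If it is invertible, it can stand in for a wire running backwards in time, and acyclicity is no restriction.
Section~\ref{s:feedback} proves this, together with a weaker linear statement that holds for all reduced gate sets.
Section~\ref{s:boolean} determines the Boolean gate sets with no invertible environment.
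Section~\ref{s:bounded} deals with bounded depth and decidability, and Section~\ref{s:main} assembles the theorems.

\subsection{Simulating feedback}
\label{s:feedback}

The idea behind the first lemma is post-selected teleportation \cite{lloyd11}.
For unitary gates, Liu and Meng use an entangled pair and a matching effect to the same end \cite{lm26}.

\begin{lem}\label{lem:feedback}
If $\cF$ has an invertible environment, then $\DH(\cF)\leq_T\AH_D(\cF)$ for some $D$.
\end{lem}
\begin{proof}
Let $M$ be the environment, and take a directed grid with $N$ wires.
Let $P(B)$ be its value when the matrix $B$ is inserted on every wire, so that we want $P(I)$.
For $j\geq1$, the value $P(M^j)$ is the Holant of a circuit whose depth is bounded independently of $j$ and of the grid, by Lemma~\ref{lem:cut}.

The homogeneous polynomials of degree $N$ in the entries of $B$ form a space of dimension $s=\binom{N+d^2-1}{N}$, which is polynomial in $N$.
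The operator $L$ on this space given by $(LQ)(B)=Q(MB)$ is invertible.
Its characteristic polynomial $\sum_{j=0}^s\chi_jz^j$ can be computed in polynomial time and has $\chi_0\neq0$.
By the Cayley--Hamilton theorem,
\[
 \sum_{j=0}^s\chi_jP(M^j)=\sum_{j=0}^s\chi_j(L^jP)(I)=0.
\]
So $s$ queries of polynomial size determine $P(I)$.
\end{proof}

\begin{lem}\label{lem:span}
Let $\cF$ be reduced, with stabiliser $H$.
For each $k\geq1$, the $k$-wire environments span the space of all $H$-equivariant operators on $V\t{k}$.
\end{lem}
\begin{proof}
Every gadget is $H$-equivariant.
For the converse, it suffices to write the identity on $V$ as a linear combination of environments.
Indeed, take any gadget with $k$ inputs and $k$ outputs, insert that combination on each of its wires, and expand.
By Lemma~\ref{lem:cut}, each term is a $k$-wire environment, so the claim follows from Theorem~\ref{thm:git}(c).

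Let $\cC$ be the set of linear combinations of acyclic gadgets.
It is closed under composition and tensor products.
Let $\ket{\omega}$ be a unit vector spanning the antisymmetric subspace of $V\t{d}$.
The projector $\Pi=\ket{\omega}\!\bra{\omega}$ is a linear combination of wire permutations, so $\Pi\in\cC$.

\textbf{Step 1: preparing $\omega$.}
Call a vector in $V$ \emph{visible} if it arises from a state over $\cF$ by applying arbitrary covectors to all outputs but one.
Suppose a gate $f$ is applied to a product of visible vectors.
The result also arises by applying $f$ to the marked outputs of the corresponding states, and then applying the covectors.
So contracting all but one output of the result gives a visible vector.
Thus $\cF$ preserves the span of the visible vectors, and this span is $V$ by reachability.

Choose $d$ linearly independent visible vectors, and apply $\Pi$ to the marked outputs of the $d$ corresponding states.
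The result is non-zero, so $\cC$ contains $\ket{\omega}\otimes\ket{\gamma}$ for some $\ket{\gamma}\neq0$.
The same argument for $\cF^T$ shows that $\cC$ contains $\bra{\omega}\otimes\bra{\gamma'}$ for some $\bra{\gamma'}\neq0$.

Both tensors are fixed by $H$, which acts on $\ket{\omega}$ by the determinant.
Hence $\ket{\gamma}$ spans a representation with character $\det^{-1}$, and $\bra{\gamma'}$ is an equivariant map onto a representation with the same character.
As $H$ is reductive, there is an $H$-equivariant map $A$ with $\bra{\gamma'}A\ket{\gamma}=1$.

\textbf{Step 2: using $\omega$ as a catalyst.}
Every operator $B$ on $V$ satisfies $\bra{\omega}B\otimes I\t{(d-1)}\ket{\omega}=\tr(B)/d$.
Let $\Gamma$ be a linear map with one distinguished input and one distinguished output, and let $\Gamma'$ result from joining that output to that input.
Then
\begin{equation}\label{eq:catalyst}
 \Pi\,\big(\Gamma\otimes I\t{(d-1)}\big)\,\Pi=\frac1d\,\Gamma'\otimes\Pi,
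\end{equation}
where $\Pi$ acts on the distinguished wire and $d-1$ new wires.
If $\Gamma\in\cC$, the left-hand side is in $\cC$.

By Theorem~\ref{thm:git}(c), $A$ is a finite linear combination of gadgets.
Each arises from an acyclic gadget by joining at most $r$ outputs to inputs, for some $r\geq1$.
Applying \eqref{eq:catalyst} once for each join gives $A\otimes\Pi\t{r}\in\cC$.

\textbf{Step 3: teleporting.}
Prepare $r$ copies of $\ket{\omega}\otimes\ket{\gamma}$.
Apply $A\otimes\Pi\t{r}$ to the first copy of $\ket{\gamma}$ and to all $r$ copies of $\ket{\omega}$.
This leaves the copies of $\ket{\omega}$ unchanged, so we can reuse them for the second copy of $\ket{\gamma}$, and so on.
Hence $(\ket{\omega}\otimes A\ket{\gamma})\t{r}\in\cC$.

Join this tensor to $(\bra{\omega}\otimes\bra{\gamma'})\t{r}$ along all wires except one wire of the first $\omega$.
The result is $I/d$.
It is a linear combination of gadgets, each consisting of a state joined to an effect with one wire cut, and these are environments.
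\end{proof}

\subsection{Boolean gate sets with no invertible environment}
\label{s:boolean}

In this section, $d=2$.
We call a gate with one output and no input a \emph{ket}, and its transpose a \emph{bra}.
We first treat gate sets with enough kets and bras.
The proof begins with an arity reduction by pinning, of the kind used for \Hol$^c$ in \cite{clx17,backens17}.
Its last part is a version of the classical description of maps that preserve product vectors \cite{westwick67}.

\begin{lem}\label{lem:product}
Suppose $\cF$ contains two linearly independent kets and two linearly independent bras, and has no invertible environment.
Then $\cF$ or $\cF^T$ satisfies \ref{e:tree}, or satisfies \ref{e:det} in the basis formed by its two given kets.
\end{lem}
\begin{proof}
We first show that there cannot be both an entangled state and an entangled effect over $\cF$.
Assume otherwise.
Choose an entangled state $\psi$ with the least number $n\geq2$ of outputs, and an entangled effect $\varphi$ with the least number $n'\geq2$ of inputs.

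If $n=n'=2$, join $\psi$ to $\varphi$ along both wires.
The environment of either wire is a product of two invertible matrices, a contradiction.
So, after transposing if necessary, assume $n\geq3$.

Use the basis in which the two given bras are $\bra{0}$ and $\bra{1}$.
Applying either of them to the first output of $\psi$ gives a product vector, by minimality.
Neither product is zero, as $\psi$ is entangled.
Thus
\[
 \psi=a_1\otimes\cdots\otimes a_n+b_1\otimes\cdots\otimes b_n,\qquad a_1=\ket{0},\quad b_1=\ket{1},
\]
with all $a_j,b_j$ non-zero.
If $a_j$ and $b_j$ were proportional, they would give a tensor factor of $\psi$.
One of the bras would remove it and leave a smaller entangled state.
So $a_j$ and $b_j$ are linearly independent for each $j$.

Now apply any one-wire effect $v$ over $\cF$ to the $j$-th output of $\psi$.
The result has at least two outputs, so it is entangled unless $v(a_j)v(b_j)=0$.
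By minimality, that product must vanish.
Taking $v=\bra{0}$ and $v=\bra{1}$ shows that $\psi$ is a generalised equality.
Taking $j=1$ shows that every one-wire effect is a multiple of $\bra{0}$ or $\bra{1}$.
By pinning all but one output of $\psi$, we can also realise both $\ket{0}$ and $\ket{1}$, up to scalars.

It follows that $\varphi$ is a generalised equality in the same basis.
For $n'\geq3$, apply the transposed argument with $\ket{0}$ and $\ket{1}$.
For $n'=2$, each row and column of the invertible matrix of $\varphi$ is a one-wire effect, and so has exactly one non-zero entry.

Take $2n'$ copies of $\psi$, labelling half with one string of its support and half with the other.
Label $2n$ copies of $\varphi$ in the same way.
Each side now has $nn'$ zeros and $nn'$ ones, so we can join outputs to inputs with equal labels.
Take a connected component of this circuit.
All its vertices have degree at least two, so some wire lies on an undirected cycle.
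After that wire is cut, the component is still connected.
Its only assignments of non-zero weight are therefore the labelling and its complement.
The environment of the wire is thus diagonal and invertible, which is a contradiction.

After transposing if necessary, we may now assume that no state over $\cF$ is entangled.
Let $U$ be the set of lines spanned by non-zero one-wire states.
The bras can isolate each factor of a non-zero state, so each such factor spans a line in $U$.
Hence every gate maps products of vectors on these lines to multiples of such products.
If $|U|=2$, this is \ref{e:det}.

Suppose $|U|\geq3$, and let $f$ be a non-zero gate with $m$ inputs and $n\geq1$ outputs.
Flatten $f(u_1\otimes\cdots\otimes u_m)$ into a matrix, with one output indexing the rows.
Each $2\times2$ minor is a quadratic form in each $u_i\in\CC^2$, and it vanishes when every $u_i$ ranges over three distinct lines.
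So it vanishes identically.
By unique factorisation of polynomials,
\[
 f(u_1\otimes\cdots\otimes u_m)=c(u)\,g_1(u)\otimes\cdots\otimes g_n(u),
\]
where $c$ is a polynomial and each $g_j$ is a vector of polynomials.
The left-hand side is linear in each $u_i$.
So the factors are homogeneous in $u_i$, with degrees summing to one, and $u_i$ occurs linearly in exactly one of them.
This is \ref{e:tree}.
\end{proof}

A general gate set may have no one-wire states at all.
The next lemma supplies them by splitting environments of rank one, in the spirit of the decomposition lemma of Lin and Wang \cite{lw18}.

\begin{lem}\label{lem:pins}
Suppose $\cF$ is reduced and has no invertible environment.
Then two linearly independent kets and two linearly independent bras can be added to $\cF$ without creating an invertible environment.
\end{lem}
\begin{proof}
Let $H$ be the stabiliser of $\cF$.
By Lemma~\ref{lem:span}, the environments span the commutant of $H$ on $V$.
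They are all singular, so this commutant is not just the scalars.
As $H$ is reductive, two cases remain.

\textbf{Case 1: $H$ acts by two distinct characters.}
In a suitable basis, the environments span the diagonal matrices.
So $\ket{0}\!\bra{0}$ and $\ket{1}\!\bra{1}$ are both environments, up to scalars.
We add $\ket{0},\ket{1},\bra{0},\bra{1}$, and regard them as belonging to two \emph{species}, 0 and 1.
For a string $x$, let $\#x\in\ZZ^2$ count its zeros and its ones.

\textbf{Case 2: $H$ acts by scalars.}
The environments have rank at most one and span all matrices.
We add two independent kets from their column spaces and two independent bras from their row spaces, all of one species.
Let $\#x\in\ZZ$ be the length of $x$.
If $\ket{u}\!\bra{v'}$ and $\ket{u'}\!\bra{v}$ are environments, some environment $M$ has $\bra{v'}M\ket{u'}\neq0$.
The product of the three is a non-zero multiple of $\ket{u}\!\bra{v}$.

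In both cases, the tensor product of a new ket and a new bra of the same species is proportional to an environment over $\cF$.
Call the enlarged set $\cF^+$.
The \emph{surplus} of a circuit over $\cF^+$ is the number of new kets minus the number of new bras, counted separately for each species.

Let $\Lambda$ be the monoid generated by the vectors $\#x-\#y$, as $\bra{y}f\ket{x}$ ranges over the non-zero entries of gates in $\cF$.
Capping a single gate with new kets and bras realises each generator as the surplus of a circuit with non-zero Holant.
Disjoint unions then realise every element of $\Lambda$.
Conversely, the surplus of any circuit with non-zero Holant lies in $\Lambda$.
To see this, take an assignment of non-zero weight and sum $\#x-\#y$ over the vertices labelled from $\cF$.

The monoid $\Lambda$ is a group.
If $\bra{y}f\ket{x}\neq0$, then $H$ acts on $\ket{x}$ and $\ket{y}$ by the same character, so $\ket{x}\!\bra{y}$ is equivariant.
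By Theorem~\ref{thm:git}(c), some gadget $\Gamma$ over $\cF$ has $\bra{x}\Gamma\ket{y}\neq0$.
Summing over its vertices, in an assignment of non-zero weight, gives $\#y-\#x\in\Lambda$.

Now suppose $\cF^+$ has an invertible environment $M$.
One of $\tr M$ and $\tr M^2$ is non-zero, so we may assume that its circuit has non-zero Holant.
Add a disjoint circuit with non-zero Holant and the opposite surplus.
The new kets and bras can then be paired within each species, and each pair can be replaced by an environment gadget over $\cF$.
By Lemma~\ref{lem:cut}, the result is a circuit over $\cF$.
It has a non-zero multiple of $M$ as an environment, a contradiction.
\end{proof}

\begin{lem}\label{lem:free}
A Boolean gate set $\cF$ has no invertible environment if and only if it is entanglement-free.
In that case, $\AH(\cF)\in\FP$.
\end{lem}
\begin{proof}
Suppose $\cF$ has no invertible environment.
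Every one-parameter subgroup of $\GL_2$ is diagonal in some basis.
So, by Theorem~\ref{thm:git}(a), after a holographic transformation there is an admissible grading whose neutral part $\cF_0$ has a closed orbit.
The set $\cF_0$ has no invertible environment either.
If $\cF_0$ or $\cF_0^T$ is not reachable, it satisfies \ref{e:line}.
Otherwise $\cF_0$ is reduced, and Lemmas~\ref{lem:pins} and~\ref{lem:product} give \ref{e:det} or \ref{e:tree} for $\cF_0$ or $\cF_0^T$.

Conversely, let $\cF$ be entanglement-free.
By the remarks in Section~\ref{s:properties}, we may assume that $\cF$ itself satisfies one of the three conditions.
Apply the gates of a circuit in topological order.
At every stage, the current vector is a scalar times a product of one-wire vectors.
Under \ref{e:line} or \ref{e:det}, these vectors come from a fixed list.
Under \ref{e:tree}, each is computed by a tree of factors of the gates, and so has polynomial bit length.
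This evaluates the circuit in polynomial time.

Finally, consider any wire of a circuit.
The vertices reachable from its head, including the head, form an effect, and the others form a state.
That state is not entangled, so the environment of the wire has rank at most one.
\end{proof}

\subsection{Bounded depth and decidability}
\label{s:bounded}

We return to an arbitrary domain size $d$.

\begin{lem}\label{lem:depth}
If some two-wire environment over $\cF$ fails, then $\AH_D(\cF)$ is \sP-hard, where $D$ is the depth of its circuit.
If all two-wire environments pass, then $\AH_D(\cF)\in\FP$ for every $D$.
\end{lem}
\begin{proof}
Let $T$ be a failing two-wire environment.
The value $Z_{\pi,\sigma}(T)$ is the Holant of $m$ copies of its circuit, with the copies of the two cut wires reconnected according to $\pi$ and $\sigma$.
Every directed path in this grid projects to a directed path in the original circuit.
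The grid is therefore a circuit of depth at most $D$, and Theorem~\ref{thm:undirected}(b) applies.

For the second claim, fix $D\geq2$ and introduce wire types $(i,j)$ for $1\leq i<j\leq D$.
For each gate and each level $i\leq D$, make a copy of the gate for every way of giving its inputs types $(h,i)$ and its outputs types $(i,j)$.
Encode these copies as a signature set $\cH$, as in Section~\ref{s:preliminary}.
Levels increase along wires, so every correctly typed grid is a circuit.
Conversely, a circuit of depth at most $D$ can be typed by computing longest paths.
Hence $\AH_D(\cF)\leq_T\Hol(\cH)$.

Suppose that a gadget $T$ of arity four over $\cH$ fails.
By Theorem~\ref{thm:undirected}(a), we may assume that $T$ does not factorise, so each of its four dangling edges meets a vertex.
As $T\neq0$, its internal edges are correctly typed, and each of its arguments lies in a single summand $V_t$ or $V_t^*$.

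If the two ends of one loop do not lie in dual summands, then all $Z_{\pi,\sigma}(T)$ vanish.
In that case zero lies in the orbit closure of $T$, and $T$ passes.
Otherwise, closing both loops gives a correctly typed grid.
Then $T$ is a two-wire environment over $\cF$, up to a scalar, padding with zeros, and a change of basis on each loop, so it passes by assumption.
Either way we have a contradiction, and $\Hol(\cH)\in\FP$.
\end{proof}

This criterion quantifies over circuits of every size and depth.
To decide it, we linearise polynomial identities by taking tensor powers, as is done for undirected gadgets in \cite[Theorem~2.3]{zhou26}, and then pass to a reduced gate set.
The reduction process is modelled on the minimisation of weighted automata \cite{schutz61} and on the reachability algorithm for continuous Petri nets \cite{fh15}.

\begin{lem}\label{lem:decide}
Given $\cF$ and a polynomial
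\[
 P(T)=\sum_{\pi_1,\ldots,\pi_k\in S_m}c_{\pi_1,\ldots,\pi_k}\tr\big((R_{\pi_1}\otimes\cdots\otimes R_{\pi_k})\,T\t{m}\big)
\]
with rational coefficients, it is decidable whether $P$ vanishes on all $k$-wire environments over $\cF$.
\end{lem}
\begin{proof}
Consider triples $(W,\cG,R)$, where $\cG$ is a tuple of gates on a space $W$ with the same arities as $\cF$, and $R$ is a representation of $S_m$ on $W$ that fixes $\cG$.
Each triple assigns a value to each circuit with $k$ marked wires, namely
\[
 \tr(QT'),\qquad\text{where}\quad Q=\sum c_{\pi_1,\ldots,\pi_k}R_{\pi_1}\otimes\cdots\otimes R_{\pi_k}
\]
and $T'$ is the environment of the marked wires over $\cG$.
We start with $W=V\t{m}$, the gates $\cG=(f\t{m})_{f\in\cF}$, and the representation permuting the $m$ copies.
The value is then $P(T)$, where $T$ is the corresponding environment over $\cF$.
The following three moves preserve all the values.

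\begin{enumerate}
 \item Choose an inner product making $R$ unitary, and let $Z$ be the centraliser of $R$ in $\GL(W)$.
 Replace $\cG$ by a point of minimum norm in the closure of its $Z$-orbit.
 The values are continuous and $Z$-invariant, and $R$ fixes every point of this closure.
 \item Restrict $W$, $\cG$ and $R$ to the forward space $S$ of $\cG$.
 This is possible because $R$ fixes $\cG$, and hence maps $S$ to itself.
 When a circuit is evaluated in topological order, with any operators $R_\pi$ inserted, all intermediate vectors lie in tensor powers of $S$.
 \item Perform the second move on the transposed triple, and transpose back.
\end{enumerate}

After the first move, $\cG$ has a closed orbit under the whole of $\GL(W)$.
Indeed, write the derivative of $\|e^{tX}\cdot\cG\|^2$ at $t=0$, for Hermitian $X$, as $\tr(\mu X)$ with $\mu$ Hermitian.
The operator $\mu$ commutes with $R$, since $R$ is unitary and fixes $\cG$.
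So $e^{t\mu}\in Z$, and minimality gives $\tr(\mu^2)=0$.
Thus $\mu=0$, and Theorem~\ref{thm:git}(b) applies.

Perform the first move.
If the second or third move would lower $\dim W$, perform it and start again.
This ends after at most $d^m$ restarts, with $W=0$ or with $\cG$ reduced.
If $W=0$, all values vanish.
Otherwise, by Lemma~\ref{lem:span}, they all vanish if and only if $\tr(QB)=0$ for every operator $B$ on $W\t{k}$ that is equivariant under the stabiliser of $\cG$.

Each move, and the final condition, is first-order definable over the reals with algebraic parameters.
Quantifier elimination therefore carries out the moves with algebraic data and decides the condition.
\end{proof}

\begin{cor}\label{cor:decide}
It is decidable whether $\cF$ has an invertible environment, and whether all its two-wire environments pass.
\end{cor}
\begin{proof}
For the first claim, apply Lemma~\ref{lem:decide} to $\det M=\frac{1}{d!}\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\tr(R_\pi M\t{d})$.

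For the second, let $Y$ be the set of passing operators on $V\otimes V$.
It is an invariant closed cone defined over the rationals, by Theorem~\ref{thm:undirected}(c).
If $T\notin Y$, then the closed orbit in the orbit closure of $T$ is disjoint from $Y$.
By Theorem~\ref{thm:git}(a), some invariant polynomial vanishes on $Y$ but not at $T$.
Hence $Y$ is the zero set of finitely many homogeneous invariants with rational coefficients.
These are combinations of the $Z_{\pi,\sigma}$.
Find such a list by enumeration, comparing zero sets by quantifier elimination, and apply Lemma~\ref{lem:decide} to each member.
\end{proof}

\subsection{Main theorem}
\label{s:main}

\begin{thm}\label{thm:main}
Let $\cF$ be a finite set of Boolean gates with algebraic complex entries.
Then $\AH(\cF)$ is in \FP{} if:
\begin{itemize}
 \item $\cF$ is entanglement-free, or
 \item every gadget of arity four over $\hat\cF$ passes, in which case even $\DH(\cF)$ is in \FP.
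\end{itemize}
In all other cases, there is a constant $D$ such that $\AH_D(\cF)$ is \sP-hard.
It is decidable which case holds.
Moreover, $\AH(\cF)\equiv_T\DH(\cF)$ whenever $\cF$ is not entanglement-free.
\end{thm}
\begin{proof}
The first case is tractable by Lemma~\ref{lem:free}, and the second by \eqref{eq:hat} and Theorem~\ref{thm:undirected}(a).

Suppose $\cF$ is not entanglement-free.
Then it has an invertible environment by Lemma~\ref{lem:free}.
So Lemma~\ref{lem:feedback} gives a constant $D$ with
\[
 \Hol(\hat\cF)\equiv_T\DH(\cF)\leq_T\AH_D(\cF)\leq_T\AH(\cF)\leq_T\DH(\cF).
\]
If some gadget over $\hat\cF$ fails, all these problems are \sP-hard by Theorem~\ref{thm:undirected}(a).

The first condition is decidable by Lemma~\ref{lem:free} and Corollary~\ref{cor:decide}, and the second by Theorem~\ref{thm:undirected}(a).
\end{proof}

With pins, which is the circuit analogue of \Hol$^c$, the gradings and changes of basis are unnecessary.

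\begin{cor}
Let $\cF$ be a finite set of Boolean gates containing $\ket{0},\ket{1},\bra{0}$ and $\bra{1}$.
If $\cF$ or $\cF^T$ satisfies \ref{e:tree}, or satisfies \ref{e:det} in the computational basis, then $\AH(\cF)\in\FP$.
Otherwise, $\AH(\cF)\equiv_T\Hol(\hat\cF)$.
\end{cor}
\begin{proof}
The first claim is part of Lemma~\ref{lem:free}.
For the second, Lemma~\ref{lem:product} gives an invertible environment, and Lemma~\ref{lem:feedback} applies.
\end{proof}

\begin{thm}\label{thm:domain}
Let $\cF$ be a finite set of gates with algebraic complex entries on any finite domain.
\begin{itemize}
 \item If some two-wire environment over $\cF$ fails, then $\AH_D(\cF)$ is \sP-hard for a constant $D$ computable from $\cF$.
 \item Otherwise, $\AH_D(\cF)\in\FP$ for every $D$.
 If, in addition, $d=2$ or $\cF$ has an invertible environment, then $\AH(\cF)\in\FP$.
\end{itemize}
All of these conditions are decidable.
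\end{thm}
\begin{proof}
The claims about bounded depth are Lemma~\ref{lem:depth}, and decidability is Corollary~\ref{cor:decide}.
In the first case, $D$ is found by enumerating circuits until an environment violates the equations of Theorem~\ref{thm:undirected}(c).

In the second case, an invertible environment gives $\AH(\cF)\leq_T\AH_D(\cF)$ for some $D$, by Lemma~\ref{lem:feedback}.
If $d=2$ and there is no invertible environment, use Lemma~\ref{lem:free}.
\end{proof}

\section{Conclusions}
\label{s:conclusions}

We have extended the Boolean Holant dichotomy from undirected graphs to circuits over arbitrary gates, with no pins or other free gates.
Forbidding feedback can lower the complexity only for entanglement-free gate sets, whose circuits can be simulated forwards or backwards using product vectors.
Whenever Boolean circuits are \sP-hard, constant depth suffices.
On larger domains, the same two-wire test gives a decidable classification at constant depth.

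Two questions remain.
The first concerns unbounded depth for $d\geq3$, when all two-wire environments pass and no environment is invertible.
We expect these problems to be tractable.
The algorithm in \cite{zhou26} is described as analysing each input graph on its own, so its proof may extend to this case.
The main theorems there, however, concern fixed signature sets on unrestricted graphs, and we have used only those statements.

The second question concerns the form of the criterion.
The entanglement-free families are explicit, whereas the remaining tractable gate sets are described by the test of \cite{zhou26,liu26}.
It would be useful to replace that test, for Boolean gates, by a list of families like those in \cite{backens17,lmw26}.

\end{document}
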